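\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\U}{\mathcal U}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\x}{\underline x}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ev}{ev}

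\title{The number of zeros and critical points of a Gaussian field:\\ the optimal order of finite moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be the number of zeros, in a compact set, of a $\CC^p$ Gaussian field from $\R^d$ to $\R^d$ whose Taylor polynomial of order $p-1$ is non-degenerate at every point. It is known that $X$ has a finite moment of order $p$. We prove that, for each $d\ge2$, the optimal order under these hypotheses is $2p^2+O(p)$. For the critical points of a planar field it is $\frac32p^2+O(p)$. When the non-degeneracy is carried by a smooth independent summand, we find the exact threshold: $\min\{p(d(p-2)+2),\,2p^2+p-1\}$ for zeros, and $p(3p-2)/2$ for planar critical points and even $p$. The proof evaluates the field at more points than its Taylor polynomial can interpolate, and controls the resulting degeneracy through complex singularity exponents.
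\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The moments of the number of zeros of a Gaussian field are given by the Kac--Rice formula, see \cite{AW}. The formula does not tell whether they are finite, because its integrand is singular where the values of the field at several points become linearly dependent.

In dimension one the question goes back to the work of Cuzick \cite{Cu} and earlier. Armentano, Aza\"is, Dalmao, Le\'on and Mordecki \cite{AADLM} showed that a $\CC^p$ Gaussian process with non-degenerate $(p-1)$-jets has finite integer moments below the order $p(p+1)/2-1$. They also treated hypersurfaces, by Crofton's formula. For isolated zeros in higher dimension, Malevich and Volodina \cite{MV} considered two independent planar fields, and Beliaev, McAuley and Muirhead \cite{BMM} bounded the third moment of the number of critical points.

The general case was settled by Gass and Stecconi \cite{GS} and, independently, by Ancona and Letendre \cite{AL}: in any dimension, $\CC^p$ regularity and non-degenerate $(p-1)$-jets give a finite moment of order $p$. This is the starting point of the limit theorems in \cite{AGLS}. A related deterministic theorem is due to Gulevich \cite{Gu}: for a compactly supported $\CC^p$ map from $\R^d$ to $\R^d$, the number of preimages of a point is integrable to every positive power less than $p$.

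In this paper we keep the hypotheses of \cite{GS} and ask how many moments they really provide. The answer is quadratic in $p$. It depends on the dimension, and it is not the same for zeros and for critical points.

\subsubsection*{Organization of the paper}
The rest of the introduction contains the results, an informal account of the proof and a general criterion behind the two main theorems. Section~\ref{sec:interp} studies the polynomial models to which the criterion is applied. Section~\ref{sec:proof} proves the theorems and constructs the examples showing their sharpness.

\subsection{Statement of the main results}

Throughout, $p\ge2$ is an integer, $\U\subset\R^d$ is open, $K\subset\U$ is compact, and $Z(F,K)=\{x\in K: F(x)=0\}$. Gaussian fields are real and need not be centered. The hypotheses of \cite[Thm.~1.1 and 1.2]{GS} are the following.
\begin{itemize}[leftmargin=3em]
\item[$(\mathrm Z_p)$] $F:\U\to\R^d$ is Gaussian and a.s.\ of class $\CC^p$, and $(\partial^\beta F(x))_{|\beta|\le p-1}$ is non-degenerate for every $x$.
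\item[$(\mathrm C_p)$] $F=\nabla f$, where $f:\U\to\R$ is Gaussian and a.s.\ of class $\CC^{p+1}$, and $(\partial^\beta f(x))_{|\beta|\le p}$ is non-degenerate for every $x$.
\end{itemize}
We call such a field \emph{smoothly non-degenerate} if it has the law of a sum $F_0+F_1$ of independent Gaussian fields, where $F_0$ is $\CC^\infty$ and satisfies the same hypothesis. This is automatic for a stationary field: take for $F_0$ the part with frequencies in a large ball. We set
\begin{align*}
\alpha_d(p)&=\min\big\{p^2+(d-1)p(p-2),\ 2p^2+p-1\big\},\\
\alpha_d^\nabla(p)&=\min\big\{p^2+\tfrac12(d-1)p(p-2),\ 2p^2+p-1\big\}.
\end{align*}

\subsubsection{The two main theorems}

\begin{theorem}\label{thm:zeros}
Let $d\ge2$ and let $F$ satisfy $(\mathrm Z_p)$.
\begin{enumerate}[(i)]
\item If $p>2d$, then $\E\big[\#Z(F,K)^{2(p-2d)^2}\big]<+\infty$.
\item If $F$ is smoothly non-degenerate, then $\E[\#Z(F,K)^\alpha]<+\infty$ for $0<\alpha<\alpha_d(p)$.
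\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:crit}
Let $d=2$ and let $\nabla f$ satisfy $(\mathrm C_p)$.
\begin{enumerate}[(i)]
\item If $p\ge6$, then $\E\big[\#Z(\nabla f,K)^{\frac32(p-5)^2}\big]<+\infty$.
\item If $\nabla f$ is smoothly non-degenerate, then $\E[\#Z(\nabla f,K)^\alpha]<+\infty$ for $0<\alpha<p(3\lfloor p/2\rfloor-1)$. For even $p$, this bound equals $\alpha_2^\nabla(p)$.
\end{enumerate}
\end{theorem}

The following examples match these bounds.

\begin{proposition}\label{prop:ex}
For all $d\ge1$ and $p\ge2$ there is a centered, smoothly non-degenerate field $F$ on $\R^d$ satisfying $(\mathrm Z_p)$ (resp.\ $(\mathrm C_p)$) such that $\E[\#Z(F,[-1,1]^d)^\alpha]=+\infty$ for every $\alpha>\alpha_d(p)$ (resp.\ $\alpha>\alpha_d^\nabla(p)$).
\end{proposition}

Thus, with no assumption beyond those of \cite{GS}, the optimal order is $2p^2+O(dp)$ for zeros when $d\ge2$, and $\frac32p^2+O(p)$ for planar critical points. In the class of smoothly non-degenerate fields, the threshold for zeros is exactly $2p(p-1)$ in the plane, and exactly $2p^2+p-1$ when $d\ge3$ and $p\ge5$.

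\subsubsection{Low regularity and arbitrary dimension}

The next bound complements the main theorems when $p$ is small compared with $d$. It also covers critical points in every dimension.

\begin{theorem}\label{thm:square}
Let $d\ge1$. Under $(\mathrm Z_p)$ or $(\mathrm C_p)$, one has $\E\big[\#Z(F,K)^{p^2}\big]<+\infty$.
\end{theorem}

By Proposition~\ref{prop:ex}, this order is optimal if $d=1$ or $p=2$.

\begin{remark}
Some cases remain open. Without smooth non-degeneracy, we do not identify the term of order $p$ in the threshold. For $d\ge2$ and $p\ge3$, we do not decide whether the moment of the critical order is finite. For critical points, a gap of order $p$ is left in Theorem~\ref{thm:crit}(ii) when $p$ is odd, and for $d\ge3$ we only place the threshold between $p^2$ and $\alpha^\nabla_d(p)$.
\end{remark}

\subsubsection{Extension to nodal volumes}

\begin{corollary}
Let $0\le n<d$, and let $F$ be a $\CC^p$ Gaussian field with non-degenerate $(p-1)$-jets from a Riemannian manifold of dimension $d\ge2$ to $\R^{d-n}$. The $n$-volume of $Z(F,K)$ has a finite moment of order $p^2$, and of order $2(p-2d)^2$ if $p>2d$.
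\end{corollary}
\begin{proof}
In a chart, complete $F$ with $n$ independent Bargmann--Fock fields into a field $G$ satisfying $(\mathrm Z_p)$. By \cite[\S3.4]{GS}, the volume is at most $C\,\E[\#Z(G,K)\mid F]$. Jensen's inequality concludes the proof.
\end{proof}

\subsection{Heuristic of proof}

A $\CC^p$ field can have $N$ zeros along a curve of unit length on which it has size $N^{-p}$. If vanishing on a curve is a condition of codimension $q$, this should happen with probability about $N^{-pq}$. Polynomial vector fields of degree $p-1$ that vanish on some line have codimension $dp-2(d-1)$, which gives the first term in $\alpha_d(p)$. The second term comes from zeros gathered on a short arc, near a point of multiplicity about $2p$.

To prove a bound of this size we evaluate the field at $q$ of its zeros, where $q$ is close to $2p$. The interpolation schemes of \cite{GS,AL} stop at $p$ points for a good reason: the values at $p+1$ distinct points may be degenerate. We show that they are non-degenerate \emph{on average} over the positions of the points. For polynomial fields, this says that a certain complex singularity exponent is maximal. By a theorem of Demailly and Koll\'ar, the property survives small perturbations, and in a small cube $F$ contains a small perturbation of the polynomial model.

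\subsection{A general statement}

Let $\V_j$ be the space of polynomial vector fields on $\R^d$ of degree at most $j$. Under $(\mathrm C_p)$, we keep only those which are gradients. Given homogeneous polynomial vector fields $P_1,\dots,P_J$ and $q\ge2$, define
\begin{equation}\label{eq:Phi}
\Phi(u_1,\dots,u_q,\xi)=\Big(\sum_{j=1}^J\xi_jP_j(u_i)\Big)_{1\le i\le q}\in\C^{dq},\qquad u_i\in\C^d,\ \xi\in\C^J.
\end{equation}

\begin{definition}
The family $(P_j)$ is \emph{$q$-admissible} if, for every $0<s<dq$, the function $|\Phi|^{-2s}$ is locally integrable on the open set where $u_1,\dots,u_q$ have distinct first coordinates. Equivalently, on compact subsets of this open set, $\Vol\{|\Phi|\le\eps\}=O(\eps^{2s})$ for every $s<dq$. The \emph{weight} of the family is $w=\sum_j\deg P_j$.
\end{definition}

\begin{theorem}\label{thm:general}
Let $F$ satisfy $(\mathrm Z_p)$ or $(\mathrm C_p)$. Assume either that $p>2d$ and $\nu=p-2d+2d/p$, or that $F$ is smoothly non-degenerate and $\nu=p$. To each $q$-admissible family in $\V_{p-1}$, of weight $w$, associate the point
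\[
\big(q\nu,\ q(\nu-1)+d(q-1)-w\big)\in\R^2.
\]
If a convex combination $(\alpha,e)$ of such points has $e\ge0$, then $\#Z(F,K)$ has finite moments of all positive orders less than $\alpha$.
\end{theorem}

\section{Multivariate interpolation on average}\label{sec:interp}

The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Stability of sublevel estimates}

We use two known theorems. The first is \cite[Thm.~0.2 and Prop.~2.2]{DK}, applied to $\log|\Phi|$. For the second, see \cite{Gr,Bu}.

\begin{theorem}[Demailly--Koll\'ar]\label{thm:DK}
Let $\Phi$ be a nonzero polynomial map on $\C^n$ and let $s_0>s>0$.
\begin{enumerate}[(a)]
\item If $|\Phi|^{-2s_0}$ is integrable near a compact set $\K$, then $\int_\K|\Psi|^{-2s}$ is uniformly bounded over the polynomial maps $\Psi$ of bounded degree that are close enough to $\Phi$.
\item If the restriction of $|\Phi|^{-2s_0}$ to a complex submanifold is integrable near a point, then $|\Phi|^{-2s}$ is integrable near that point in $\C^n$.
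\end{enumerate}
\end{theorem}

\begin{theorem}[Yomdin--Gromov]\label{thm:YG}
Let $k\ge1$. An $n$-dimensional compact semialgebraic subset $A$ of a box in $\R^n$ is covered by the images of $C$ maps $(0,1)^n\to A$ of $\CC^k$ norm at most $C$. The constant depends only on $k$, on the box, and on the number and degrees of the polynomials defining $A$.
\end{theorem}

For a single polynomial, the real singularity exponent is known to be at least the complex one, see \cite{Sa}. We need a version that is uniform under perturbation.

\begin{lemma}\label{lem:real}
Let $\Phi$ be a real polynomial map, $\K\subset\R^n$ a compact box and $\lambda>0$. Assume that $|\Phi|^{-2s}$ is locally integrable on a fixed complex neighborhood of $\K$ for all $0<s<\lambda$. Given such an $s$ and a degree bound, there is $C$ such that all real polynomial maps $\Psi$ of that degree and close enough to $\Phi$ satisfy
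\[
\Vol\{x\in\K:|\Psi(x)|\le\eps\}\le C\eps^s\qquad\text{for all }\eps>0.
\]
\end{lemma}
\begin{proof}
Choose $s'<\lambda$ and $k\ge2$ with $s'-n/k>s$. Let $A$ be the set to be measured. We may assume that $\eps$ is small and that $\Vol A>0$. One of the maps $\psi$ of Theorem~\ref{thm:YG} satisfies $|\det D\psi(u_0)|\ge c\Vol A$ at some point $u_0$. Let $T$ be its Taylor polynomial of degree $k-1$ at $u_0$, and let $\rho=\eps^{1/k}$.

On a real cube of side $\rho$ in $(0,1)^n$ containing $u_0$ we have $|T-\psi|\le C\eps$, hence $|\Psi\circ T|\le C\eps$. Since $\Psi\circ T$ has bounded degree, the same bound holds on the complex polydisc $\mathbb D$ of center $u_0$ and radius $\rho$. The set $T(\mathbb D)$ lies within $C\rho$ of $\K$, so its volume is at most $C\eps^{2s'}$ by Theorem~\ref{thm:DK}(a). The mean value inequality and B\'ezout's theorem give
\[
c\rho^{2n}(\Vol A)^2\le\int_{\mathbb D}|\det DT|^2\le k^n\Vol T(\mathbb D)\le C\eps^{2s'}.\qedhere
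\]
\end{proof}

\subsection{Examples of admissible families}

We write a point as $(t,y)$, where $t$ is its first coordinate. For $q$ points $(t_i,y_i)$ with distinct $t_i$, we set $\pi(t)=\prod_i(t-t_i)$.

\subsubsection{Vector fields}

\begin{lemma}\label{lem:vector}
Let $d\ge2$ and $2\le q\le d(p-2)+2$. There is a $q$-admissible family of vector fields of degree at most $p-1$ with weight $\frac12q(q-1)+(d-1)(q-1)$.
\end{lemma}

For $d=2$, the proof reduces to the fact that a product of two adjacent Hankel minors has a square-free initial term. This fact is used in \cite{CMSV} to study Hankel determinantal rings.

\begin{proof}
Write $y=(y^1,\dots,y^{d-1})$, where superscripts are indices, and put $y^0=1$. For $u\ge0$ and $0\le b<d$, let $e_{ud+b}=t^uy^b$, so that $\deg e_j=\lceil j/d\rceil$. For $0\le a<d$, let
\[
\Lambda_a=\{e_0\}\cup\{e_{a+1},\dots,e_{a+q-1}\}.
\]
Our family consists of the $dq$ fields whose component of index $a+1$ belongs to $\Lambda_a$, for some $a$, and whose other components vanish. The degrees are at most $\lceil(q+d-2)/d\rceil\le p-1$. The weight is as claimed, because $\sum_{a=0}^{d-1}\lceil(i+a)/d\rceil=i+d-1$.

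The determinant of the linear map $\xi\mapsto\Phi$ is $\pm\Delta$, where $\Delta=\prod_a\Delta_a$ and $\Delta_a=\det(e(t_i,y_i))_{i\le q,\,e\in\Lambda_a}$. On compact sets,
\[
\Vol\{|\Phi|\le\eps\}\le C\int\min\big(1,\eps^{2dq}|\Delta|^{-2}\big)\le C\eps^{2dqs}\int|\Delta|^{-2s}\qquad(0<s<1).
\]
By Theorem~\ref{thm:DK}(b), it is enough to fix distinct $t_1,\dots,t_q$ and to prove that $|\Delta|^{-2s}$ is locally integrable in $(y_1,\dots,y_q)$ for every $s<1$.

Introduce linear coordinates $z_{b,v}$, for $1\le b<d$ and $0\le v<q$, by $y_i^b=Y^b(t_i)$, where $Y^b(t)=\sum_vz_{b,v}t^v$. Up to a Vandermonde factor, $\Delta_a$ is the determinant of the coefficients of the remainders of $e(t,Y(t))$ modulo $\pi$, for $e\in\Lambda_a$. The pure powers of $t$ in $\Lambda_a$ are $1,t,\dots,t^{n_a-1}$ for some $n_a$. They give unit columns, which we delete together with the corresponding rows. Each remaining column comes from a monomial $t^uy^b$ with $u<n_a$. Its entry in the row of $t^i$, for $n_a\le i<q$, is $z_{b,i-u}$ plus a combination of the $z_{b,v}$ with $v>i-u$.

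Give $z_{b,v}$ the grade $v$. The part of $\Delta_a$ of lowest grade is then $\det(z_{b,i-u})$, provided this determinant is nonzero. Label the variable $z_{b,v}$ by $(d-1)v-b$, and the column $t^uy^b$ by $j=(d-1)u+b$. Distinct variables have distinct labels. The columns have the consecutive labels $a+1,a+2,\dots$, and the entry $(i,j)$ has label $(d-1)i-j$. The largest label occurs only in the last row and first column. By induction on the size, the lexicographically largest monomial of $\det(z_{b,i-u})$ is the product of the entries $(q-1-h,a+1+h)$, $h\ge0$. Their labels are
\[
(d-1)(q-1)-1-a-dh,
\]
and these integers are distinct for distinct pairs $(a,h)$.

Order monomials first by lowest grade and then lexicographically. We have shown that the initial monomial of $\Delta$ is square-free. Hence there are integers $\omega_{b,v}$ and $\omega_0$ such that $\lambda^{-\omega_0}\Delta((\lambda^{\omega_{b,v}}z_{b,v}))$ tends to a nonzero multiple of a square-free monomial as $\lambda\to0$. By Theorem~\ref{thm:DK}(a), applied with one small $\lambda$, the function $|\Delta|^{-2s}$ is integrable near $z=0$. Since $\Delta$ is homogeneous in $z$, it is locally integrable everywhere.
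\end{proof}

\subsubsection{Planar gradient fields}

The corresponding result for gradients rests on an estimate for a resultant.

\begin{lemma}\label{lem:res}
Let $N\ge1$, $n=2N$ and $q=3N+2$. For complex polynomials $S$ of degree at most $N-1$ and $G=G_nt^n+\dots+G_0$, let $W=S'\pi-S\pi'$. Let
\[
\mathcal R=G_n^{2n}\prod_{G(\zeta)=0}W(\zeta)
\]
be the resultant of $G$ and $W$, seen as binary forms of degrees $n$ and $2n$. For $0<s<1$, the function $|\mathcal R|^{-s}$ of $(t_1,\dots,t_q,S,G)$ is locally integrable where the $t_i$ are distinct and $S,G\neq0$.
\end{lemma}
\begin{proof}
First let $W_*,G_*,g_*$ range over monic polynomials of given degrees, with $\deg g_*\le1$. We claim that
\begin{equation}\label{eq:generic}
\big|\Res(W_*,G_*)\Res(g_*,G_*)^2\big|^{-s}\quad\text{is locally integrable.}
\end{equation}
Take the roots $a_i$ of $W_*$ and $b_j$ of $G_*$ as variables. The Jacobian is $|V(a)V(b)|^2\le C|V(a)V(b)|^s$, where $V$ is the Vandermonde determinant. By the Cauchy--Vandermonde determinant formula, $V(a)V(b)/\prod_{i,j}(a_i-b_j)$ is a sum of terms, each a polynomial times a product of factors $(a_i-b_j)^{-1}$ in which no variable is repeated. The integral over the $a_i$ is therefore locally bounded. The remaining factor $\prod_j|g_*(b_j)|^{-2s}$ is locally integrable, which proves \eqref{eq:generic}. The function in \eqref{eq:generic} is invariant under a common translation of all roots. So the claim also holds when $W_*$ is required to be centered, meaning that its roots sum to zero.

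Now fix a base point. Write $S=g\tilde S$ and $\pi=g\tilde\pi$, with $g$ monic and $\tilde S,\tilde\pi$ coprime. By Theorem~\ref{thm:DK}(b), we may restrict to the submanifold obtained by varying $g,\tilde S,\tilde\pi,G$, with $g,\tilde\pi$ monic of fixed degrees. On it $W=g^2\tilde W$, where $\tilde W$ is a form of degree $k=2n-2\deg g$. The rational function $R=\tilde S/\tilde\pi$ satisfies $R'=\tilde W/\tilde\pi^2$.

Let $\zeta\in\C\cup\{\infty\}$ be a root of the base form $G$. In the coordinate $z=t-\zeta$, or $z=1/t$, let $W_\zeta,G_\zeta,g_\zeta$ be the monic factors of $\tilde W,G,g$ that carry their roots near $\zeta$. As $\pi$ is square-free, $\deg g_\zeta\le1$. Up to a non-vanishing factor,
\[
\mathcal R=\prod_\zeta\Res(W_\zeta,G_\zeta)\Res(g_\zeta,G_\zeta)^2.
\]
Translate each triple so that $W_\zeta$ is centered. By \eqref{eq:generic}, it suffices to show that the free coefficients of all these triples have independent differentials. The $G_\zeta$ and $g_\zeta$ can be varied freely without changing $R$, so we only have to consider the centered $W_\zeta$.

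Let $\mu_\zeta=\deg W_\zeta$. A first-order variation of $R$ has the form $\dot R=X/\tilde\pi^2$. By coprimality and a dimension count, $X$ is an arbitrary form of degree $k+1$. Since $\sum\mu_\zeta\le k$, we can prescribe $X$ modulo $z^{\mu_\zeta}$ at all the points $\zeta$ simultaneously.

If $\zeta$ is finite and $\mu_\zeta\ge1$, then $\tilde\pi(\zeta)\ne0$, because $\tilde W=-\tilde S\tilde\pi'\ne0$ at the roots of $\tilde\pi$. Thus $R'$ is a unit times $W_\zeta$, and $\dot R'$ is arbitrary modulo $z^{\mu_\zeta-1}$. At infinity, $z^{-n-4}R'$ is a unit times $W_\infty$, and $z^{-n-3}\dot R$ is arbitrary modulo $z^{\mu_\infty}$, hence so is $z^{-n-4}\dot R'$. In both cases the variation of $W_\zeta$ is arbitrary modulo $z^{\mu_\zeta-1}$. At the base point $W_\zeta=z^{\mu_\zeta}$, so centering changes this variation only by a multiple of $z^{\mu_\zeta-1}$. The differentials are therefore independent.
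\end{proof}

\begin{lemma}\label{lem:gradient}
Let $d=2$, let $m\ge2$ be even and let $q=3m/2-1$. The gradients of the monomials $t^uy^j$ with $j\le2$ and $1\le u+j\le m$ form a $q$-admissible family of weight $\frac32m(m-1)$.
\end{lemma}
\begin{proof}
Each of the three values of $j$ contributes $m(m-1)/2$ to the weight. Put $n=m-2=2N$, so that $q=m+N$. We identify $\xi\in\C^{3m-1}$ with the polynomial
\[
f=A(t)+B(t)y+\tfrac12G(t)y^2,
\]
where $A(0)=0$ and $A,B,G$ have degrees at most $m$, $n+1$ and $n$. We must show that, within a compact set, the volume of $\{|\nabla f(t_i,y_i)|\le\eps\text{ for all }i\}$ is $O(\eps^{4q-\eta})$ for every $\eta>0$.

\emph{Reductions.} Since $q\ge m$, on this set $|A|+|B|\le C(|G|+\eps)$. The part where $|G|\le\eps$ has volume $O(\eps^{6m-2})$, and $6m-2>4q$. On the part where $\rho\le|G|\le2\rho$, dividing $\xi$ by $\rho$ replaces $\eps$ by $\eps/\rho$ and produces a factor $\rho^{6m-2}$. Summing over dyadic $\rho$, we see that it suffices to treat $1\le|G|\le2$. Up to a set of volume $O(\eps^{4q})$, we may also assume that $|G(t_i)|\ge\eps^{2q}$ for all $i$.

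Replace the variable $y_i$ by $v_i=B(t_i)+G(t_i)y_i$, which satisfies $|v_i|\le\eps$. This introduces the factor $\prod_i|G(t_i)|^{-2}$. For fixed $t_i,v_i,G$, the quantities
\[
\mathcal Q_j(B)=\sum_i\frac{t_i^j}{\pi'(t_i)}\,\partial_tf(t_i,y_i),\qquad 0\le j<N,
\]
do not depend on $A$, because $t^jA'$ has degree at most $q-2$. Integration in $A$ gives at most $C\eps^{2m}\mathbf 1_{|\mathcal Q(B)|\le C\eps}$. If $N=0$, this finishes the proof. Assume $N\ge1$.

\emph{Integration in $B$.} For $S=\sum_{j<N}S_jt^j$, the polynomial $\sum_jS_j\mathcal Q_j$ has degree at most two in $B$. When $G$ has $n$ distinct roots, the residue theorem gives its quadratic part:
\begin{equation}\label{eq:form}
-\frac12\sum_i\frac{S(t_i)}{\pi'(t_i)}\Big(\frac{B^2}{G}\Big)'(t_i)=-\frac12\sum_{G(\zeta)=0}\frac{W(\zeta)}{\pi(\zeta)^2G'(\zeta)}\,B(\zeta)^2.
\end{equation}
There is no residue at infinity, since $(S/\pi)(B^2/G)'=O(t^{-2})$. The kernel of this quadratic form contains $G$ and $tG$. Its restriction to polynomials of degree less than $n$ has determinant of modulus
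\[
2^{-n}|G_n|^4\,|\mathcal R|\prod_i|G(t_i)|^{-2}.
\]
The orthogonal projection of these polynomials onto $\{G,tG\}^\perp$ has determinant of modulus $|G_n|^2/\|G\wedge tG\|\le C|G_n|^2$. So the $n$ largest singular values of the form \eqref{eq:form} satisfy
\[
s_1\cdots s_n\ge c\,|\mathcal R|\prod_i|G(t_i)|^{-2}.
\]

On a bounded set, Lebesgue measure in $B$ is dominated by a multiple of the standard complex Gaussian measure. For the latter, and any $0<s<1$,
\[
\Big|\E\exp\Big(i\,\mathrm{Re}\sum_jS_j\mathcal Q_j(B)\Big)\Big|\le\prod_{j=1}^n(1+s_j^2)^{-1/2}\le(s_1\cdots s_n)^{-s}.
\]
Bound $\mathbf 1_{|\mathcal Q|\le C\eps}$ by $C\exp(-|\mathcal Q|^2/\eps^2)$ and use Fourier inversion in $\C^N$. The volume is then at most
\[
C\eps^{2q+2m+2N}\int\prod_i|G(t_i)|^{-2(1-s)}\,e^{-\eps^2|S|^2/4}\,|\mathcal R|^{-s}\,dS\,dG\,dt_1\cdots dt_q.
\]
The resultant is homogeneous of degree $n$ in $S$, and $S$ ranges over a space of real dimension $n$. The radial integral in $S$ thus contributes $C\eps^{-n(1-s)}$. The product is at most $\eps^{-4q^2(1-s)}$, and the remaining integral is finite by Lemma~\ref{lem:res}. Since $2q+2m+2N=4q$, we conclude by taking $s$ close to $1$.
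\end{proof}

\section{Proof}\label{sec:proof}

\subsection{Two counting lemmas}

We write $J_xF=\det DF(x)$, and $\sigma_1(x)\ge\dots\ge\sigma_d(x)$ for the singular values of $DF(x)$. The first lemma says that a field with many zeros has a small Jacobian at many of them. Its proof follows Yomdin's method of local polynomial approximation \cite{YC}, and its exponent is that of Gulevich's theorem \cite{Gu}.

We use the following theorem of Kurdyka and Parusi\'nski \cite{KP}. Each member of a semialgebraic family of subsets of $\R^n$ is a union of a bounded number of pieces, in each of which any two points are joined by a piecewise smooth arc of length at most $L$ times their distance. The constant $L$ depends only on $n$.

\begin{lemma}\label{lem:count}
Let $F$ be a $\CC^p$ vector field on a cube $Q$ of side $\ell$, with $\|D^pF\|\le M$, and let $0<\eta<1$. At a regular zero $x$, set $\tau_0=1$ and
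\[
\tau_j(x)=\max\Big(1,\frac{M\ell^{p-1}}{\sigma_j(x)}\Big),\qquad\omega(x)=\tau_1\cdots\tau_d\cdot\tau_{d-1}^\eta.
\]
Among any $n$ regular zeros in $Q$, at least $n/2$ satisfy $\omega(x)\ge cn^{p-1}$, where $c=c(d,p,\eta)$.
\end{lemma}
\begin{proof}
\emph{Step 1.} We claim that in a subcube of side $\rho$, the zeros with $\sigma_j\ge M\rho^{p-1}$ are covered by $C(\rho/\rho')^{d-j}$ cubes of any side $\rho'\le\rho$. For $j=d$, there are at most $C$ such zeros.

Let $\theta>0$ be a small constant. After a bounded subdivision and a rescaling, we may assume that $\rho=M=1$ and that $\sigma_j$ exceeds any prescribed constant at the zeros considered. Let $P$ be a Taylor polynomial of $F$ of degree $p-1$, so that $F-P$ is $C_1$-Lipschitz with $C_1=C_1(d,p)$. At each of these zeros, approximate the span of the first $j$ right singular vectors by an element of a fixed finite net of the Grassmannian. The orthogonal projection $\Pi$ on this element satisfies
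\begin{equation}\label{eq:cone}
|\Pi v|\le\theta\,|(v,DP(x)v)|\qquad\text{for all }v\in\R^d.
\end{equation}
For a given $\Pi$, consider the points $(x,P(x))$ at which \eqref{eq:cone} holds. They form a member of a semialgebraic family, with parameters $P,\Pi,\theta$. Suppose that two zeros $x,x'$ lie under the same piece. Then $|P(x)-P(x')|\le C_1|x-x'|$, and integrating \eqref{eq:cone} along an arc gives
\[
|\Pi(x-x')|\le\theta L(1+C_1)|x-x'|\le\tfrac12|x-x'|
\]
if $\theta$ is small. On the zeros under one piece, the projection onto the $(d-j)$-dimensional space $\ker\Pi$ therefore divides distances by at most two. The claim follows.

\emph{Step 2.} Let $1\le T_1\le\dots\le T_d$. Cover $Q$ by $CT_1^d$ cubes of side $\ell/T_1$, and apply Step~1 successively with $\rho=\ell/T_j$. The number of zeros with $\tau_j\le T_j^{p-1}$ for all $j$ is at most
\[
CT_1^d(T_2/T_1)^{d-1}\cdots(T_d/T_{d-1})=CT_1\cdots T_d.
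\]
Now group the zeros with $\omega\le T^{p-1}$ according to the least powers of two $T_j\ge\tau_j^{1/(p-1)}$, for $j<d$. In a nonempty group we may take $T_d=2^{d+1}T/(T_1\cdots T_{d-1}T_{d-1}^\eta)$, so the group has at most $CT\,T_{d-1}^{-\eta}$ elements. Summing over $T_1\le\dots\le T_{d-1}$ gives at most $CT$ zeros with $\omega\le T^{p-1}$. Take $T=n/(2C)$.
\end{proof}

A tuple of points is \emph{$\rho$-separated} if their mutual distances are at least $\rho$. Dyadic cubes are half-open. The second lemma is a form of Wolff's two-ends reduction \cite{Wo}.

\begin{lemma}\label{lem:select}
Given $0<\beta<1$ and $q_0\ge2$, there are $\kappa>0$ and $n_0$ with the following property. Let $Z$ be a set of $N\ge2$ points in a cube of side at most $1$. Then some dyadic subcube $Q$, of side $\ell$, contains $n\ge\max(2,\ell^\beta N/2)$ points of $Z$. Moreover, if $n\ge n_0$ and $q\le q_0$, the proportion of tuples in $(Z\cap Q)^q$ that are not $\kappa\ell$-separated is at most $2^{-q-1}$.
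\end{lemma}
\begin{proof}
Choose $Q$ maximizing $(\#(Z\cap Q)-1)\ell^{-\beta}$. This gives the lower bound on $n$. If $\kappa<1$ is a power of two, a ball of radius $\kappa\ell$ contains at most $3^d(1+\kappa^\beta n)$ points of $Z\cap Q$, by maximality. The proportion of non-separated tuples is thus at most $3^dq^2(1/n+\kappa^\beta)$.
\end{proof}

\subsection{Local setting and Kac--Rice formula}\label{sec:local}

We recall the properties of Kergin interpolation, see \cite{Ke} and \cite[\S2.1]{GS}. Let $\BB$ be a closed ball and let $\x\in\BB^n$. The operator $\Pi_{\x}$ maps $\CC^{n-1}$ vector fields on $\BB$ linearly to polynomial fields of degree at most $n-1$, and gradients to gradients. It is uniformly bounded, and $\Pi_{\x}F$ is continuous in $\x$. At a node repeated $j$ times, it preserves the derivatives of order less than $j$.

All our upper bounds are local, so we fix $x_0\in\U$. Gaussian regression on the $(p-1)$-jet at $x_0$ gives
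\[
F=H+\phi,
\]
where $\phi$ is a standard Gaussian vector in a finite-dimensional Euclidean space $E$ of $\CC^p$ fields, and $H$ is an independent Gaussian field. Under $(\mathrm C_p)$ all these fields are gradients. In the smoothly non-degenerate case we apply the regression to $F_0$, and then $E\subset\CC^\infty$. The Taylor map $E\to\V_{p-1}$ at $x_0$ is an isomorphism. Hence, on a small closed ball $\BB$ around $x_0$, all the maps $\Pi_{\x}:E\to\V_{p-1}$, $\x\in\BB^p$, have uniformly bounded inverses. This includes the Taylor maps at all points of $\BB$. We may assume that $K$ is a cube in the interior of $\BB$.

Set $M=1+\max_{j\le p}\sup_\BB\|D^jF\|$. By Fernique's theorem, $M$ and $\|H\|_{\CC^p}$ have finite moments of all orders. If $\gamma$ is the standard Gaussian density on $E$, then for every affine subspace $A\subset E$,
\begin{equation}\label{eq:Mj}
\int_AM^j\gamma\le C_j(1+\|H\|_{\CC^p})^j.
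\end{equation}

For $n\le p$ distinct points, the evaluation $\ev_{\x}:E\to\R^{dn}$ is onto, by Kergin interpolation. Let $v_E(\x)=\det(\ev_{\x}\ev_{\x}^*)^{1/2}$, and let $A_{\x}$ be the affine space of those $\phi$ for which $H+\phi$ vanishes at $x_1,\dots,x_n$. By Sard's theorem, the zeros of $F$ inside $\BB$ are a.s.\ regular. The area and coarea formulas on the manifold $\{(\x,\phi):\phi\in A_{\x}\}$ give the weighted Kac--Rice formula: for Borel $\Theta\ge0$,
\begin{equation}\label{eq:KR}
\E\Big[\sum_{\x}\Theta(\x,F)\,\Big|\,H\Big]=\int\frac{d\x}{v_E(\x)}\int_{A_{\x}}\Theta(\x,F)\prod_{i=1}^n|J_{x_i}F|\,\gamma,
\end{equation}
where the sum runs over $n$-tuples of distinct zeros. With $n=1$ we obtain, for every cube $Q\subset\BB$,
\begin{equation}\label{eq:one}
\E\sum_{x\in Z(F,Q)}\frac{M^d}{|J_xF|}\le C\Vol Q.
\end{equation}
Finally, if $x\ne x'$ are zeros, Taylor's formula gives
\begin{equation}\label{eq:sep}
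|x-x'|\ge2\sigma_d(x)/M\ge2|J_xF|/M^d.
\end{equation}

\subsection{Proof of the general theorem: Theorem \ref{thm:general}}

For a cube $Q$ of side $\ell$ and center $z$, let $X_Q(\eps)$ be the volume of the set of $\frac12\kappa\ell$-separated $q$-tuples in the ball $B(z,\sqrt d\,\ell)$ that satisfy $|F(x_i)|\le\eps$ for all $i$.

\begin{lemma}\label{lem:small}
Assume that $E\subset\CC^r$ with $r\ge p$, and that $\V_{p-1}$ contains a $q$-admissible family $(P_j)$ of weight $w$. Given $\kappa,\eta>0$, for all small enough cubes $Q\subset K$ and all $\eps\le1$,
\[
\E X_Q(\eps)\le C\eps^{dq(1-1/r)-\eta}\,\ell^{dq-w}.
\]
\end{lemma}
\begin{proof}
Write $x_i=z+\ell u_i$. The tuples $(u_i)$ range over a fixed compact set of tuples of distinct points. It is covered by finitely many boxes on each of which, in suitable orthonormal coordinates of $\R^d$, the first coordinates of the points are distinct. As $\V_{p-1}$ is invariant under rotations, we may consider one such box.

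Let $\phi_j\in E$ have Taylor polynomial $P_j(x-z)$ at $z$. The $\phi_j$ are uniformly bounded in $E$. Hence, for a small constant $c$, the vector $\phi$ has the law of $c\sum_j\gamma_j\phi_j$ plus an independent Gaussian vector, where the $\gamma_j$ are independent standard normal variables. By Anderson's inequality \cite{An}, translating a symmetric convex set does not increase its centered Gaussian measure. Therefore
\[
\PP\big(\max_i|F(x_i)|\le\eps\big)\le\PP\Big(\max_i\Big|\sum_j\gamma_j\phi_j(x_i)\Big|\le\eps/c\Big).
\]
The Gaussian measure of a symmetric convex subset of $\R^J$ is at most $C$ times the volume of its intersection with $[-1,1]^J$. Substituting $\xi_j=\ell^{\deg P_j}\gamma_j$, we bound the last probability by
\[
C\ell^{-w}\Vol\Big\{\xi\in[-1,1]^J:\max_i\Big|\sum_j\xi_j\tilde\phi_j(u_i)\Big|\le C\eps\Big\},\qquad\tilde\phi_j(u)=\ell^{-\deg P_j}\phi_j(z+\ell u).
\]
Since $\deg P_j\le p-1$, Taylor's formula gives $\|\tilde\phi_j-P_j\|_{\CC^r}\le C\ell$ on bounded sets.

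Split the box into $C\eps^{-dq/r}$ pieces of diameter at most $\eps^{1/r}$. On each piece, replace each $\tilde\phi_j(u_i)$ by a Taylor polynomial of degree $r-1$. The error is $O(\eps)$. The resulting polynomial map has coefficients within $C\ell$ of those of the map $\Phi$ in \eqref{eq:Phi}. For small $\ell$, Lemma~\ref{lem:real} shows that each piece contributes a volume at most $C\eps^{dq-\eta}$ in the variables $(u_1,\dots,u_q,\xi)$. Returning to the $x_i$ gives the factor $\ell^{dq}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
For dyadic $\delta\le1$, let $Z_\delta$ be the set of zeros in $K$ with $\delta/2<|J_xF|/M^d\le\delta$, and let $N_\delta=\#Z_\delta$. By \eqref{eq:one}, $\E N_\delta\le C\delta$. We shall prove that
\begin{equation}\label{eq:goal}
\E N_\delta^\alpha\le C_\eta\delta^{-C\eta}\qquad\text{for every small }\eta>0,
\end{equation}
with $C$ independent of $\eta$. By H\"older's inequality, $\|N_\delta\|_{L^{\alpha'}}$ is then bounded by a constant times a positive power of $\delta$, for each $1\le\alpha'<\alpha$. The theorem follows by summing over $\delta$.

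We write $a\lesssim b$ for $a\le C_\eta\delta^{-C\eta}b$. By \eqref{eq:sep}, the set $Z_\delta$ is $\delta$-separated, so $N_\delta\le C\delta^{-d}$. The event $M>\delta^{-\eta}$ thus contributes $O(1)$ to \eqref{eq:goal}, and we work on its complement.

Let $\kappa,n_0$ be given by Lemma~\ref{lem:select}, with $\beta=\eta$ and with $q_0$ the largest $q$ in the convex combination. In the first case of the theorem, take $r=p$ and $\theta=1-2d/p$. In the second, take $r\ge\max(p,1/\eta)$ and $\theta=1$. In both cases,
\[
\nu=1+(p-1)\theta\qquad\text{and}\qquad\delta^{1-2d/r}\lesssim\delta^\theta.
\]
After splitting $K$ into $C_\eta$ cubes, we may assume that Lemma~\ref{lem:small} applies to all its subcubes.

If $N_\delta\ge2$, Lemma~\ref{lem:select} provides a cube $Q$ of side $\ell\ge\delta/\sqrt d$ containing $n\gtrsim N_\delta$ points of $Z_\delta$. For each dyadic side length $\ell$, let $n_\ell=n$ if the selected cube has side $\ell$, $n\ge n_0$ and $M\le\delta^{-\eta}$. Let $n_\ell=0$ otherwise. There are $O(\log(2/\delta))$ values of $\ell$, so it suffices to prove that $\E n_\ell^\alpha\lesssim1$.

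At a point of $Z_\delta\cap Q$ we have $\tau_j\le M/\sigma_j$, and therefore $\tau_1\cdots\tau_d\le\max(1,2\ell^{p-1}/\delta)$. If $n_0$ is large enough, Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:n1}
n_\ell^{p-1}\lesssim\ell^{p-1}/\delta.
\end{equation}

Next, attach to $x\in Z_\delta$ the ellipsoid $\{x+h:|DF(x)h|\le\delta^2/8\}$. Since $\sigma_d(x)>M\delta/2$, it lies in the ball of center $x$ and radius $\delta/(4M)$. So these ellipsoids are disjoint, and $|F|\le\delta^2$ on them. Each has volume $\gtrsim\delta^{2d-1}$. Every $\kappa\ell$-separated $q$-tuple in $Z_\delta\cap Q$ gives a product of ellipsoids counted by $X_Q(\delta^2)$, and there are at least $n^q/2$ such tuples when $n\ge n_0$. Summing Lemma~\ref{lem:small} over the $O(\ell^{-d})$ cubes of side $\ell$, we get
\begin{equation}\label{eq:n2}
\E n_\ell^q\lesssim\delta^{-(2d-1)q}\sum_Q\E X_Q(\delta^2)\lesssim\delta^{\theta q}\,\ell^{d(q-1)-w}.
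\end{equation}
We combine \eqref{eq:n2} with \eqref{eq:n1} raised to the power $\theta q$. The powers of $\delta$ cancel:
\[
\E n_\ell^{q\nu}\lesssim\ell^{q(\nu-1)+d(q-1)-w}.
\]
This holds for each family in the convex combination. H\"older's inequality gives $\E n_\ell^\alpha\lesssim\ell^e\le1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:zeros} and Theorem \ref{thm:crit}}

\begin{proof}[Proof of Theorem \ref{thm:zeros}]
Let $q_*=d(p-2)+2$. Lemma~\ref{lem:vector} provides the points
\[
\big(q\nu,\ q\nu-\tfrac12q(q-1)-1\big),\qquad2\le q\le q_*.
\]
The second coordinate is nonnegative when $q\le2\nu$. For (i), take $q=2(p-2d)$ and note that $\nu>p-2d$. For (ii), we have $\nu=p$. If $q_*\le2p$, take $q=q_*$, which gives the order $pq_*=\alpha_d(p)$. Otherwise, $q=2p$ and $q=2p+1$ give the points $(2p^2,p-1)$ and $(2p^2+p,-1)$. Their combination with coefficients $1/p$ and $1-1/p$ is $(2p^2+p-1,0)$.
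\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
For even $m$ with $2\le m\le\nu$, and $q=3m/2-1$, Lemma~\ref{lem:gradient} provides the point $(q\nu,\ q(\nu+1)-2-\frac32m(m-1))$. Its second coordinate is at least $2m-3>0$. For (ii), take $m=2\lfloor p/2\rfloor$. For (i), we have $\nu>p-4$, and $m=2\lfloor p/2\rfloor-4$ gives $q\nu>\frac32(p-5)^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:square}}

Here we use exactly $p$ points. We insert the weight $\omega$ of Lemma~\ref{lem:count} into the comparison with a random polynomial devised in \cite{GS}. The following lemma handles the factor $\tau_{d-1}^\eta$.

\begin{lemma}\label{lem:rank}
For distinct $x_1,\dots,x_p\in\R^d$, some gradient field $P$ of degree at most $p-1$ vanishes at all $x_i$ and has $DP(x_1)$ of rank $d-1$.
\end{lemma}
\begin{proof}
Let $S$ be a symmetric matrix orthogonal to $DP(x_1)$ for all gradient fields $P$ of degree at most $p-1$ that vanish at the $x_i$. Then there are vectors $\mu_i$ such that $\mathrm{tr}(S\,DP(x_1))=\sum_i\mu_i\cdot P(x_i)$ for all gradient fields of that degree. The choice $P(x)=u\prod_{l\ne2}u\cdot(x-x_l)$ gives the following identity of polynomials in $u\in\R^d$:
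\[
(u\cdot Su)\prod_{l\ge3}u\cdot(x_1-x_l)=(u\cdot\mu_2)\,(u\cdot v)\prod_{l\ge3}u\cdot(x_2-x_l),\qquad v=x_2-x_1.
\]
The form $u\cdot v$ divides the two products to the same order, namely the number of $x_l$, $l\ge3$, on the line through $x_1$ and $x_2$. It therefore divides $u\cdot Su$. So $S$ is orthogonal to the projector onto $v^\perp$, and by duality this projector is of the form $DP(x_1)$.
\end{proof}

Fix $\eta=1/(2dp^2)$. For a cube $Q$ of side $\ell$, let $\Omega$ be the set of $\kappa\ell$-separated tuples in $Q^p$. Let $\Sigma_Q$ be the sum of $\omega(x_1)\cdots\omega(x_p)$ over the tuples of zeros in $\Omega$.

\begin{lemma}\label{lem:weighted}
Given $\kappa>0$, one has $\E\Sigma_Q\le C\ell^{d+1/2}$ for all small enough cubes $Q\subset K$.
\end{lemma}
\begin{proof}
Fix a Euclidean norm on $\V_p$. For $\x\in\Omega$, let $L_{\x}\subset\V_p$ be the space of fields vanishing at $x_1,\dots,x_p$. Let $\lambda_i$ be the maximum of $|J_{x_i}P|$ on the unit ball of $L_{\x}$.

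\emph{Step 1.} The evaluation on $\V_p$ factors through the evaluation on $E$ by the bounded map $(\Pi_{\x}|_E)^{-1}\Pi_{\x}$. Hence $v_{\V_p}\le Cv_E$. By compactness of the set of normalized polynomials of degree $d$, we also have $\int_{L_{\x}}\prod_i|J_{x_i}P|\,\gamma\ge c\prod_i\lambda_i$, where $\gamma$ is now the Gaussian density on $\V_p$. Apply \eqref{eq:KR} to a standard Gaussian element of $\V_p$. This field has at most $p^d$ regular zeros by B\'ezout's theorem. By \eqref{eq:one} and \eqref{eq:sep}, it has two zeros in $Q$ with probability $O(\ell^{d+1})$. We obtain
\begin{equation}\label{eq:s1}
\int_\Omega\frac{\lambda_1\cdots\lambda_p}{v_E(\x)}\,d\x\le C\ell^{d+1}.
\end{equation}

\emph{Step 2.} Suppose that $F$ vanishes at $\x\in\Omega$. Let $O$ be the orthogonal factor in the polar decomposition of $DF(x_i)$. Under $(\mathrm C_p)$ we choose it symmetric. Kergin interpolation of $F$ at $(\x,x_i)$ gives $P_1\in L_{\x}$ with $DP_1(x_i)=DF(x_i)$ and $\|P_1\|\le CM$. Cut off the field $\ell^{p-1}O(x-x_i)$, or its quadratic potential in the gradient case, at distance $\kappa\ell/2$ from $x_i$. The resulting field has bounded $\CC^p$ norm. Its Kergin interpolant $P_2\in L_{\x}$ satisfies $DP_2(x_i)=\ell^{p-1}O$ and $\|P_2\|\le C$. Therefore
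\begin{equation}\label{eq:s2}
|J_{x_i}F|\,\tau_1\cdots\tau_d\le\prod_j(\sigma_j+M\ell^{p-1})=|J_{x_i}(P_1+MP_2)|\le CM^d\lambda_i.
\end{equation}

\emph{Step 3.} We claim that, for $\x\in\Omega$,
\begin{equation}\label{eq:s3}
\int_{A_{\x}}M^{dp}\prod_i\tau_{d-1}(x_i)^\eta\,\gamma\le C(1+\|H\|_{\CC^p})^C\,\ell^{-1/2}.
\end{equation}
For $d=1$ this follows from \eqref{eq:Mj}, so let $d\ge2$. Write $x_l=z+\ell u_l$, where $z$ is the center of $Q$. The tuples $(u_l)$ lie in a compact set on which the evaluation $\V_{p-1}\to\R^{dp}$ is onto. Its kernel is thus continuous, and it has a bounded right inverse. By Lemma~\ref{lem:rank}, some $P\in\V_{p-1}$ of norm one vanishes at all $u_l$, while a minor of order $d-1$ of $DP(u_i)$ has modulus at least $c$.

Let $\phi_P\in E$ have Taylor polynomial $P((x-z)/\ell)$ at $z$. Then $\|\phi_P\|\le C\ell^{1-p}\|P\|$ and $\|\phi_P(z+\ell\,\cdot)-P\|_{\CC^1}\le C\ell\|P\|$. For small $\ell$, we can therefore correct $P$ by $O(\ell)$ so that $\phi_P$ vanishes at all $x_l$. After normalization we obtain a unit vector of $E$, parallel to $A_{\x}$, for which the same minor at $x_i$ has modulus at least $c\ell^{(p-2)(d-1)}\ge c\ell^{dp}$.

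Let $D_i$ be this minor of $DF(x_i)$. Along the lines in that direction, $D_i$ is a polynomial of degree $d-1$ whose leading coefficient has modulus at least $c\ell^{dp}$. Since $2p\eta=1/(dp)$, it follows that $\int_{A_{\x}}|D_i|^{-2p\eta}\gamma\le C\ell^{-1}$. Moreover $\tau_{d-1}\le M/\sigma_{d-1}\le M^{d-1}/|D_i|$. H\"older's inequality with exponents $2,2p,\dots,2p$ and \eqref{eq:Mj} give \eqref{eq:s3}.

The lemma follows by inserting \eqref{eq:s2}, \eqref{eq:s3} and \eqref{eq:s1} into \eqref{eq:KR}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:square}]
Take $\beta=1/(4p^2)$ and $q_0=p$ in Lemma~\ref{lem:select}. We may assume that Lemma~\ref{lem:weighted} applies to all subcubes of $K$. Suppose that $N=\#Z(F,K)\ge2$, and let $\rho$ be the least distance between two zeros. The selected cube $Q$ satisfies $N^{p^2}\le C\ell^{-1/4}n^{p^2}$ and $\ell\ge\rho/\sqrt d$.

If $n<n_0$, then $N^{p^2}\le C\rho^{-1/4}$. This has finite expectation by \eqref{eq:one} and \eqref{eq:sep}. If $n\ge n_0$, then by Lemmas~\ref{lem:count} and~\ref{lem:select} at least $2^{-p-1}n^p$ tuples of zeros in $\Omega$ have $\omega(x_i)\ge cn^{p-1}$ for all $i$. Hence $n^{p^2}\le C\Sigma_Q$. The contribution of this case is at most
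\[
C\sum_Q\ell^{-1/4}\,\E\Sigma_Q\le C\sum_{\ell\text{ dyadic}}\ell^{1/4}<+\infty.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:ex}}

\begin{proof}
Let $\chi$ be smooth, supported in $(1/2,1)$ and equal to $1$ on $[0.6,0.9]$. Set
\[
r_k=2^{-k^2},\qquad\eps_k=r_k^p/k,\qquad u(t)=\sum_{k\ge1}\eps_k\,\chi(2^kt)\sin(t/r_k).
\]
The terms have disjoint supports and $\CC^p$ norms $O(1/k)$, so $u$ is $\CC^p$. It equals $\eps_k\sin(t/r_k)$ on an interval $I_k$ of length $r_k^{o(1)}$. The field $g(t,y)=(u(t),y)$ is a gradient. We take $F=\gamma_0g+G$, where $\gamma_0$ is a standard normal variable and $G$ is an independent standard Gaussian element of $\V_j$, with $j=p-1$ or $j=2p-1$. In the gradient case we add an independent normal constant to the potential. This field is centered and smoothly non-degenerate. Its zeros are those of $g+P$, where $P=G/\gamma_0$ has a positive continuous density. It therefore suffices to estimate Lebesgue measures of sets of small $P$.

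Write $P=(P_1,P_\perp)$. For small $P$ and $|t|\le1$, the equation $y+P_\perp(t,y)=0$ has a unique solution $y_P(t)$ in the unit ball, which is smooth in $(t,P)$. Let $h_P(t)=P_1(t,y_P(t))$. Each zero of $u+h_P$ gives a zero of $F$. If $|h_P|\le\eps_k/2$ on a subinterval of $I_k$ of length $\ell\ge10r_k$, we obtain at least $c\ell/r_k$ zeros. Below, $\eps=\eps_k$, $k\to\infty$, and $c_1$ is a small constant.

\emph{Zeros along a line.} Take $j=p-1$. Let $\rho=\eps$ under $(\mathrm Z_p)$ and $\rho=\sqrt\eps$ under $(\mathrm C_p)$. For $a,b\in\rho\mathbb Z^{d-1}$ of norm at most $c_1$, put $\tilde y=y-a-bt$. Consider the $P$ of the form
\[
(0,y)+P=\nabla\big(\tfrac12|\tilde y|^2\big)+R,
\]
where $R$ is constrained as follows in the variables $(t,\tilde y)$.
\begin{itemize}
\item Under $(\mathrm Z_p)$, the $dp$ coefficients of pure powers of $t$ in $R$ have modulus at most $c_1\eps$. The others have modulus at most $c_1$.
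\item Under $(\mathrm C_p)$, the coefficients of $t,\dots,t^p$ in the potential of $R$ have modulus at most $c_1\eps$. The $(d-1)p$ coefficients of the terms linear in $\tilde y$ have modulus at most $c_1\rho$. The others have modulus at most $c_1$.
\end{itemize}
In both cases this is a set of volume at least $c\eps^p\rho^{(d-1)p}$, on which $|y_P(t)-a-bt|\le Cc_1\rho$. The sets are therefore disjoint for distinct $(a,b)$. We also have $|h_P|\le Cc_1\eps$. In the gradient case, this holds because the transverse derivatives of the potential vanish on the curve $y_P$, so $h_P$ is its derivative in $t$ at fixed $\tilde y$. There are at least $c\rho^{-2(d-1)}$ pairs $(a,b)$, and thus
\[
\E[\#Z(F,[-1,1]^d)^\alpha]\ge\eps^p\rho^{(d-1)(p-2)}\,r_k^{-\alpha+o(1)}.
\]
This tends to infinity when $\alpha$ exceeds the first term in $\alpha_d(p)$, resp.\ in $\alpha_d^\nabla(p)$.

\emph{Zeros on a short arc.} Take $j=2p-1$ and $\ell=\eps^{1/(2p)}$. Write $P=(A(t),0)+\hat P$, where $\deg A\le2p-1$ and $\hat P$ lies in a fixed complementary subspace, with $\|\hat P\|\le c_1$. Then $h_P=A+h_{\hat P}$, and $\|h_{\hat P}\|_{\CC^{2p}}\le Cc_1$. Let $I\subset I_k$ have length $\ell$ and center $t_0$. For each $\hat P$, the conditions
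\[
|h_P^{(i)}(t_0)|\le c_1\ell^{2p-i},\qquad0\le i<2p,
\]
define a set of polynomials $A$ of norm $O(c_1)$, with volume $c\ell^{p(2p+1)}$. They imply $|h_P|\le Cc_1\eps$ on $I$. So with probability at least $c\ell^{p(2p+1)}$, there are $c\ell/r_k=\ell^{-1+o(1)}$ zeros above $I$. The interval $I_k$ contains $\ell^{-1+o(1)}$ disjoint intervals $I$. Since $x\mapsto x^\alpha$ is superadditive for $\alpha\ge1$,
\[
\E[\#Z(F,[-1,1]^d)^\alpha]\ge\ell^{p(2p+1)-1-\alpha+o(1)}.
\]
This tends to infinity when $\alpha>2p^2+p-1$. We choose whichever of the two fields gives the smaller threshold.
\end{proof}

\end{document}
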